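\documentclass{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\cl}[1]{\mathrm{#1}}
\newcommand{\V}{\mathcal{V}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{prob}[prop]{Problem}
\numberwithin{equation}{section}
\begin{document}
\title{The binary actions of almost simple groups with sporadic socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all binary actions, transitive or not, of the almost simple groups with sporadic socle. In a faithful transitive binary action a point stabilizer has order at most $4$, and order $4$ occurs for exactly one action, of $Fi_{22}.2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the following problem, put forward by Gill and Guillot in \cite{GG1}.

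\begin{prob}\label{prob}
Determine the binary actions of the finite almost simple groups.
\end{prob}

For primitive actions the answer was conjectured by Cherlin \cite{Cherlin} and proved by Gill, Liebeck and Spiga \cite{GLS}. The sporadic case is due to Dalla Volta, Gill and Spiga \cite{DGS}: a primitive almost simple group with sporadic socle is never binary. Recently del Valle and Gill \cite{dVG} classified all binary actions of the sporadic simple groups and their covers. Their theorem does not apply to the thirteen almost simple groups with sporadic socle that are not simple. We treat these groups, and so solve Problem~\ref{prob} for sporadic socles. As in \cite{DGS,dVG}, the Tits group ${}^2F_4(2)'$ counts as sporadic.

Let $G$ be almost simple with sporadic socle $S$. We use the class names of the ATLAS \cite{ATLAS}, and call the elements of $G\setminus S$ \emph{outer}. A subgroup of $S$ is \emph{special} if it is generated by an element of class 2A and $S\in\{Co_2,Fi_{22},Fi_{23},B\}$, or by an element of class 3A and $S\in\{McL,Ly\}$. When $G=Fi_{22}.2$, let $\V$ be the set of four-groups whose three involutions lie in the classes 2A, 2D and 2F; we shall see that $\V$ is a single conjugacy class. Our main result is as follows.

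\begin{thm}\label{t:trans}
Let $G$ be an almost simple group with sporadic socle $S$, and let $H$ be a non-trivial core-free subgroup of $G$. The action of $G$ on the cosets of $H$ is binary if and only if one of the following holds:
\begin{enumerate}
\item $H$ is a special subgroup of $S$;
\item $H$ is generated by an outer involution;
\item $G=Fi_{22}.2$ and $H\in\V$.
\end{enumerate}
\end{thm}

Thus the hypothesis in \cite{DGS} that $H$ is maximal can be weakened to $|H|>4$, and this bound is sharp. The case $G=S$ of Theorem~\ref{t:trans} is the result of \cite{dVG}, where the intransitive actions of $S$ are also classified. The case $G\ne S$ is the transitive part of the next theorem, which is what we prove.

\begin{thm}\label{t:all}
Let $G$ be an almost simple group with sporadic socle $S\neq G$, acting on a finite set. The action is binary if and only if the point stabilizers other than $1$ and $G$ satisfy one of the following:
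\begin{enumerate}
\item each is equal to $S$ or is special;
\item each is generated by an outer involution;
\item $S=Fi_{22}$, and each is generated by an element of $\cl{2A}\cup\cl{2D}\cup\cl{2E}$;
\item $S=Fi_{22}$, and each is generated by an element of $\cl{2A}\cup\cl{2F}$;
\item $S=Fi_{22}$, and each is generated by an element of $\cl{2A}\cup\cl{2D}$ or belongs to $\V$.
\end{enumerate}
\end{thm}

\subsection{Context and methods}

A finite permutation group is binary when it is the automorphism group of a homogeneous edge-coloured directed graph; see \cite{Cherlin,GLS} for the background in model theory. Besides the work above, Problem~\ref{prob} has been solved for the alternating groups \cite{GG1}, and there are partial results for other simple groups \cite{GG2,GGL}. The examples in Theorem~\ref{t:trans}(2) are the analogues of examples given for symmetric groups in \cite{GG1}.

Our theorems do not follow formally from the simple case, because a subgroup of index $2$ in a binary group need not be binary: consider $\Alt(n)<\Sym(n)$. Our method is to study a pointwise stabilizer $L$ that is minimal subject to not being one of the expected small subgroups. Suppose that three elements of $S$, taken from three different conjugates of $L$, have product $1$. Then, as a rule, two of them are inverted by a common outer involution. We show that the outer involutions cannot account for all such triples.

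Several ideas come from earlier work. The use of triples with product $1$ is due to Gill and Guillot \cite{GG1,GG2}, as is the graph $\Gamma(\mathcal C)$ of \S\ref{s:defs}, which develops an argument with commuting elements from \cite{DGS}. Class multiplication coefficients are used in \cite{dVG} to test stabilizers of prime order. We rely on two computer-assisted results, from the preprints \cite{dVG} and \cite{CDP}; they are stated as Theorems~\ref{t:dVG} and~\ref{t:CDP}. Beyond these we use only published data on the sporadic groups, and no further machine computation.

The general lemmas are in \S\ref{s:defs}, and actions with small stabilizers are classified in \S\ref{s:small}. In \S\ref{s:tests} we set up three tests for $L$. They are applied to the prime $2$ in \S\ref{s:two} and to the odd primes in \S\ref{s:odd}.

\section{Definitions and lemmas}\label{s:defs}

Let $G$ be a finite group acting on a finite set $\Omega$. Two tuples $I,J\in\Omega^n$, with $n\geq2$, are \emph{$2$-subtuple complete} if for all $i,j$ some element of $G$ maps $(I_i,I_j)$ to $(J_i,J_j)$. The action is \emph{binary} if any two such tuples lie in the same $G$-orbit.

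A subgroup is \emph{closed} if it is the pointwise stabilizer of a subset of $\Omega$; in particular $G$ is closed. Conjugates and intersections of closed subgroups are closed. An involution $s$ is \emph{closed} if $\langle s\rangle$ is closed.

The first lemma extends the criterion for point stabilizers in \cite[Lemma 2.4]{GG1} to closed subgroups, by a standard Helly-type induction.

\begin{lem}\label{l:crit}
The action is binary if and only if the following holds. Whenever $A,B,C$ are closed and $a\in A$, $b\in B$, $c\in C$ satisfy $abc=1$, there exist $u\in C\cap A$, $v\in A\cap B$ and $w\in B\cap C$ such that
\begin{equation}\label{e:uvw}
a=u^{-1}v,\qquad b=v^{-1}w,\qquad c=w^{-1}u.
\end{equation}
\end{lem}
\begin{proof}
The non-empty sets $\{g\in G\mid \alpha^g=\beta\}$ are exactly the cosets of point stabilizers. So the action is binary if and only if every family of such cosets that meet pairwise has a common element. A coset of a closed subgroup is an intersection of such cosets, so we may allow cosets of all closed subgroups in this condition. It is then enough to consider families of three. Indeed, if the condition holds for these and $T_1,\dots,T_n$ meet pairwise, then the cosets $T_i\cap T_n$ with $i<n$ meet pairwise, and we use induction.

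After a left translation, three cosets that meet pairwise have the form $A$, $aB$, $C$, where $a\in A$, and $ab\in C$ for some $b\in B$. Put $c=(ab)^{-1}$. If $z$ lies in all three cosets, then $u=z^{-1}$, $v=z^{-1}a$ and $w=z^{-1}ab$ are as required. Conversely, given $u,v,w$, the element $u^{-1}$ lies in all three.
\end{proof}

Suitable $u,v,w$ always exist when one of $A,B,C$ contains all of $a,b,c$. For example, if $B$ does, take $(u,v,w)=(1,a,ab)$. This covers the cases where one of $a,b,c$ is trivial, where two of $A,B,C$ coincide, and where one of them is $G$.

\begin{lem}\label{l:prod}
Suppose that the action is binary, and let $s,s'$ be distinct closed involutions. Every closed subgroup $A$ containing $ss'$ contains $s$ and $s'$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{l:crit} to $(ss')\cdot s'\cdot s=1$. We obtain $ss'=u^{-1}v$ with $u\in A\cap\langle s\rangle$ and $v\in A\cap\langle s'\rangle$. This forces $u=s$ and $v=s'$.
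\end{proof}

\begin{thm}[{\cite[Theorem 1.1]{dVG}}]\label{t:dVG}
Let $S$ be a sporadic simple group and $1<H<S$. The action of $S$ on the cosets of $H$ is binary if and only if $H$ is special.
\end{thm}

From now on $G$ is almost simple with sporadic socle $S\neq G$, so $|G:S|=2$. Either $S={}^2F_4(2)'$, and there are no outer involutions, or $S$ is one of the twelve groups of Table~\ref{tab:outer}, which lists all classes of outer involutions. This table, and all facts on classes, characters and subgroups that we state without proof, are from \cite{ATLAS} and \cite[\S5.3]{GLS3}.

\begin{table}[ht]
\begin{tabular}{|c|l|}\hline
$S$ & Classes of outer involutions $t$, with $C_S(t)$\\\hline
$M_{12}$ & 2C: $2\times\Alt(5)$\\
$M_{22}$ & 2B: $2^3{:}L_3(2)$;\quad 2C: order $320$\\
$J_2$ & 2C: $L_3(2){:}2$\\
$J_3$ & 2B: $L_2(17)$\\
$HS$ & 2C: $\Sym(8)$;\quad 2D: order $1920$\\
$McL$ & 2B: $M_{11}$\\
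$Suz$ & 2C: $J_2{:}2$;\quad 2D: $M_{12}{:}2$\\
$He$ & 2C: $3.\Sym(7)$\\
$HN$ & 2C: $\Sym(10)$\\
$O'N$ & 2B: $J_1$\\
$Fi_{22}$ & 2D: $O_8^+(2){:}\Sym(3)$;\quad 2E: $2^6{:}U_4(2).2$;\quad 2F: $2\times Sp_6(2)$\\
$Fi_{24}'$ & 2C: $Fi_{23}$;\quad 2D: $2^2.U_6(2).\Sym(3)$\\\hline
\end{tabular}
\medskip
\caption{Outer involutions.}\label{tab:outer}
\end{table}

The elements of class 2A in $Fi_{22}$, and of class 2C in $Fi_{24}$, are called \emph{transpositions}; see \cite{Asch}. The product of two transpositions has order at most $3$, so no transposition inverts an element of prime order $p\geq5$. The products of two distinct commuting transpositions form the class 2B in $Fi_{22}$ and the class 2A in $Fi_{24}$, and in both groups such a product determines the pair of factors.

Let $\mathcal C$ be a normal subset of $S$. The graph $\Gamma(\mathcal C)$ has vertex set $\mathcal C$, and distinct vertices $x,y$ are adjacent if they commute and $xy^{-1}$ or its inverse lies in $\mathcal C$. Write $\Delta(x)$ for the subgroup generated by the component of $\Gamma(x^S)$ that contains $x$.

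\begin{thm}[{\cite[Theorem 1.1(a), Propositions 3.1 and 3.2]{CDP}}]\label{t:CDP}
Let $S$ be as in Table~\ref{tab:outer}, and let $x\in S$ have prime order $p$, where $p^2$ divides $|S|$. One of the following holds:
\begin{enumerate}
\item $\Delta(x)=S$;
\item $\Delta(x)=\langle x\rangle$, and $(S,x^S)$ is one of $(Fi_{22},\cl{2A})$, $(J_2,\cl{3A})$, $(Suz,\cl{3A})$, $(McL,\cl{3A})$, $(McL,\cl{5A})$, $(HS,\cl{5A})$;
\item $\Delta(x)\cong C_p\times C_p$, and $(S,x^S)$ is one of $(J_3,\cl{3B})$, $(J_2,\cl{5C/D})$, $(HS,\cl{5C})$, $(McL,\cl{5B})$, $(He,\cl{7D/E})$, $(O'N,\cl{7B})$;
\item $S=HN$ and $x\in\cl{5C}\cup\cl{5D}$; the graph $\Gamma(\cl{5C}\cup\cl{5D})$ is connected;
\item $\Delta(x)$ is isomorphic to $J_2$, $HS$, $O_8^+(2)$ or $5^{1+4}_+$.
\end{enumerate}
\end{thm}

\section{On small stabilizers}\label{s:small}

Call a subgroup $A$ of $G$ \emph{small} if $A\cap S$ is trivial or special. Among the groups now under consideration, only $Fi_{22}$ and $McL$ have special subgroups.

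\begin{lem}\label{l:fi22}
Let $S=Fi_{22}$. Then $G$ has a subgroup $\langle w\rangle\times\Sigma$, where $\Sym(5)\cong\Sigma\leq S$, with the following properties.
\begin{enumerate}
\item We have $(1\,2)\in\cl{2A}$, $w\in\cl{2D}$, $w(1\,2)\in\cl{2F}$ and $w(1\,2)(3\,4)\in\cl{2E}$.
\item Every subgroup of order $4$ that meets $S$ in a special subgroup is conjugate to $\langle w,(1\,2)\rangle$ or to $\langle w(3\,4),(1\,2)\rangle$. The outer involutions of the first lie in $\cl{2D}$ and $\cl{2F}$, and those of the second in $\cl{2E}$ and $\cl{2F}$.
\item The set $\V$ is a conjugacy class, and each element of $\cl{2F}$ lies in exactly one member of $\V$.
\end{enumerate}
\end{lem}
\begin{proof}
There is one class of elements $g$ of order $5$ in $S$, and $C_S(g)=\langle g\rangle\times\Sigma$ with $\Sigma\cong\Sym(5)$. By Table~\ref{tab:outer}, each class of outer involutions meets $C_G(g)$. As $\Sigma$ is complete, $C_G(g)=\langle g\rangle\times\langle w\rangle\times\Sigma$ for an outer involution $w$. Hence $w$, $w(1\,2)$ and $w(1\,2)(3\,4)$ represent the three classes. Their centralizers in $C_S(g)$ have orders $600$, $60$ and $40$. Only for 2D is $|C_S(t)|$ divisible by $25$, and an element of order $5$ in $2\times Sp_6(2)$ has centralizer of order $60$. This identifies the classes. The class 2A also meets $\Sigma$. Since no product of two elements of 2A lies in 2A, it meets $\Sigma$ in the class of $(1\,2)$. This proves (1).

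Let $A$ have order $4$, with $A\cap S=\langle a\rangle$ special. Then $A/\langle a\rangle$ is generated by an outer involution of $C_G(a)/\langle a\rangle\cong U_6(2).2$, and every such involution centralizes an element of order $5$. So we may assume that $A\leq\langle w\rangle\times\Sigma$ and $a=(1\,2)$. Now (2) follows by inspection of $C_\Sigma(a)\cong 2\times\Sym(3)$.

By (2), $\V$ is a conjugacy class. Let $f\in\cl{2F}$, and let $z$ be the central involution of $C_S(f)$. Both $C_S(z)$ and $C_S(zf)$ have order divisible by $7$, so $z\in\cl{2A}$ and $zf\notin\cl{2E}$. Hence $\langle z,f\rangle\in\V$. The group $C_G(f)$ is transitive on the members of $\V$ containing $f$, and it normalizes $\langle z,f\rangle$. This proves (3).
\end{proof}

\begin{lem}\label{l:small}
Suppose that the action of $G$ is binary, and let $A\neq1$ be a small closed subgroup. Then $A$ is special, or $A$ is generated by an outer involution, or $S=Fi_{22}$ and $A\in\V$. In the last case the elements of $\cl{2A}$ and $\cl{2D}$ are closed. If $S=McL$ and a special subgroup is closed, then no outer involution is closed.
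\end{lem}
\begin{proof}
If $A\cap S=1$, then $A$ is generated by an outer involution. So let $A\cap S=\langle x\rangle$ be special.

\smallskip
{\bf Suppose that $S=Fi_{22}$}, and that $|A|=4$. Since $C_G(x)/\langle x\rangle$ has trivial centre, some $g\in C_G(x)$ does not normalize $A$. Thus $\langle x\rangle=A\cap A^g$ is closed. Similarly, an outer involution $s\in A$ is closed if some $g\in C_G(s)$ does not centralize $x$, for then $A\cap A^g=\langle s\rangle$. Take $A$ as in Lemma~\ref{l:fi22}(2), with $x=(1\,2)$. In the first case $g=(2\,3)$ shows that $w$ is closed, as required. In the second case $g=(1\,5)$ and $g=(1\,3)(2\,4)$ show that $w(3\,4)$ and $w(1\,2)(3\,4)$ are closed. Their product is $x$, which contradicts Lemma~\ref{l:prod}.

\smallskip
{\bf Suppose that $S=McL$.} We first show that $\langle x\rangle$ is closed. If not, then $A=\langle x,t\rangle$ for an outer involution $t$, and $A$ is the smallest closed subgroup containing $x$. So $A$ is normal in $N_G(\langle x\rangle)$. By the Frattini argument, $|N_S(\langle x\rangle)|/3$ divides $|C_S(t)|=|M_{11}|$. This is false, since $3^6$ divides $|N_S(\langle x\rangle)|$.

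The group $G$ has a subgroup $3^4{:}(M_{10}\times2)$, in which $M_{10}$ is irreducible on $3^4$. The central involution of $M_{10}\times 2$ is outer, so it cannot centralize $3^4$, and therefore inverts it. As $3^4$ contains elements of class 3A, we see that $x$ is a product of two outer involutions. All outer involutions are conjugate, so none is closed, by Lemma~\ref{l:prod}.

Finally, suppose that $A$ contains an outer involution $t$. An element $g\in C_S(t)$ of order $11$ does not normalize $\langle x\rangle$, so $A\cap A^g=\langle t\rangle$ is closed, a contradiction. Hence $A=\langle x\rangle$.
\end{proof}

\begin{prop}\label{p:small}
Each of the conditions $(1)$--$(5)$ of Theorem~\ref{t:all} implies that the action is binary. Conversely, if the action is binary and each point stabilizer is small or contains $S$, then one of these conditions holds.
\end{prop}
\begin{proof}
Assume one of the conditions. Then all closed subgroups other than $1$ and $G$ are of the kinds listed in that condition; in (5) this uses Lemma~\ref{l:fi22}(3). We check Lemma~\ref{l:crit}, and may assume that $a,b,c\neq1$ and that $A,B,C\neq G$. In (1), either one of $A,B,C$ is $S$, and contains $a,b,c$, or all three are special and Theorem~\ref{t:dVG} supplies $u,v,w$. In (2) there are no such triples, as a product of three outer elements is outer. In (3)--(5), the elements $a,b,c$ are the involutions of a four-group, and they are not all in 2A. By Lemma~\ref{l:fi22}(2), their classes are 2A, 2D, 2F or 2A, 2E, 2F. This cannot happen in (3) or (4). In (5), whichever of $A,B,C$ was chosen to contain the element of 2F is a member of $\V$, and equals $\langle a,b\rangle$ by Lemma~\ref{l:fi22}(3). So the action is binary.

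For the converse, suppose that (1) fails. By Lemma~\ref{l:small} there is a closed outer involution. Applying Lemma~\ref{l:prod} to two of its conjugates, we see that $S$ is not closed. If (2) also fails, then Lemma~\ref{l:small} shows that $S=Fi_{22}$ and that the elements of 2A are closed. If the elements of 2F are closed, then those of 2D and 2E are not, by Lemmas~\ref{l:prod} and~\ref{l:fi22}(2). Then no member of $\V$ is closed, and (4) holds. Suppose that the elements of 2F are not closed. If no member of $\V$ is closed, then (3) holds. Otherwise, write the element of 2F in a closed $V\in\V$ as $ae$, with $a\in\cl{2A}$ and $e\in\cl{2E}$. As $e\notin V$, Lemma~\ref{l:prod} shows that $e$ is not closed, and (5) holds.
\end{proof}

\section{On a minimal counterexample}\label{s:tests}

By Proposition~\ref{p:small}, it remains to show that in a binary action every closed subgroup is small or contains $S$. For the rest of the paper we suppose that this fails. Let $L$ be minimal among the closed subgroups that are not small and do not contain $S$, and put
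\[ M=L\cap S,\qquad N=N_S(L). \]
Then $M$ is normal in $N$, and $N\neq S$ because $1<M<S$. By minimality, two distinct conjugates of $L$ intersect in a small closed subgroup.

\begin{lem}\label{l:t}
The group $L$ contains a closed outer involution $t$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:small}, it suffices to find two distinct conjugates of $L$ whose intersection is not contained in $S$. Suppose that there are none, and consider the action of $S$ on the cosets of $M$. Its proper closed subgroups have the form $A\cap S$, where $A$ is an intersection of conjugates of $L$. If $A,B,C$ are three distinct such intersections, then $A\cap B$, $B\cap C$ and $C\cap A$ lie in $S$. So the elements $u,v,w$ given by Lemma~\ref{l:crit} for $G$ lie in $S$, and the same lemma shows that the action of $S$ is binary. This contradicts Theorem~\ref{t:dVG}.
\end{proof}

We fix such a $t$. Its existence shows that $S\neq{}^2F_4(2)'$. With Lemma~\ref{l:small}, it also shows that small closed subgroups have exponent at most $2$, and that they meet $S$ trivially unless $S=Fi_{22}$. Call $x\in S$ \emph{large} if $x\neq1$ and $x$ is not a transposition of $Fi_{22}$. Then no large element lies in a small closed subgroup.

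\subsection{Test 1: normalizers}

\begin{lem}\label{l:norm}
Let $x\in M$ be large.
\begin{enumerate}
\item The only conjugate of $L$ containing $x$ is $L$. So if $g\in S$ and $x^g\in M$, then $g\in N$.
\item We have $N_S(\langle x\rangle)\leq N$. If $N_S(\langle x\rangle)$ is maximal in $S$, then it equals $N$, and $x^S\cap M\subseteq\langle x\rangle$.
\item If $S\neq Fi_{22}$, then $|M|^2\leq|S|$.
\item Each outer element $s\in L$ normalizes $N$ and satisfies $[s,N]\leq M$ and $|N:C_N(s)|\leq|M|$.
\item If $|M|$ is odd, then $N=MC_N(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because distinct conjugates of $L$ have small intersection, and (2) follows. For (3), note that $M\cap M^g=1$ when $g\in S\setminus N$. Part (4) holds because $s^N\subseteq L\setminus M=sM$. Part (5) is the Frattini argument, applied to the Sylow $2$-subgroup $\langle t\rangle$ of $L$.
\end{proof}

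\subsection{Test 2: triangles}

A \emph{triangle} is a triple $(x_1,x_2,x_3)$ of large elements with $x_1x_2x_3=1$, such that each $x_i$ lies in a conjugate $L_i$ of $L$. The $L_i$ are unique, and if two of them coincide then all three do. The triangle is \emph{proper} if they are distinct.

\begin{lem}\label{l:tri}
For a proper triangle there are involutions $t_1\in L_2\cap L_3$, $t_2\in L_3\cap L_1$ and $t_3\in L_1\cap L_2$ with
\[ x_1=t_2t_3,\qquad x_2=t_3t_1,\qquad x_3=t_1t_2. \]
In particular $t_3$ inverts $x_1$ and $x_2$. Moreover:
\begin{enumerate}
\item if $x_2$ has odd order, then it does not commute with $x_1$;
\item if $S\neq Fi_{22}$ and the $x_i$ are involutions, then $t_1,t_2,t_3$ are commuting closed outer involutions, while $t_4=t_1t_2t_3$ is an outer involution that is not closed.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma~\ref{l:crit} to $L_1,L_2,L_3$. The elements $u,v,w$ lie in small closed subgroups, so they square to $1$. None is trivial, since otherwise \eqref{e:uvw} would put some $x_i$ in a small closed subgroup. This gives the $t_i$.

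If $x_2$ commutes with $x_1$, then it normalizes $L_1$, and so $x_2^2=[t_3,x_2]\in L_1$. For $x_2$ of odd order this gives $L_1=L_2$, and (1) follows.

In (2), each $L_j\cap L_k$ meets $S$ trivially, so the $t_i$ are outer and closed. They commute because the $x_i$ are involutions. If $t_4$ were closed, then Lemma~\ref{l:prod} applied to $x_1=t_1t_4$ would give $t_1\in L_1$, and hence $x_2\in L_1$.
\end{proof}

\begin{lem}\label{l:delta}
Let $x\in M$ have odd prime order, and let $\mathcal C$ be a normal subset of $S$ containing $x$ and consisting of conjugates of non-trivial powers of $x$. Then $M$ contains the component of $\Gamma(\mathcal C)$ through $x$. In particular $\Delta(x)\leq M$.
\end{lem}
\begin{proof}
If $y\in M$ is adjacent to $z$, then $(y^{-1},z,yz^{-1})$ is a triangle. It is not proper, by Lemma~\ref{l:tri}(1), so $z\in M$.
\end{proof}

\subsection{Test 3: counting}

Suppose that $p\geq5$ is a prime, that $p^2\nmid|S|$, and that $M$ has a normal subgroup $\langle x\rangle$ of order $p$. Let $X$ be the set of elements of order $p$ in $S$. For $\chi\in\mathrm{Irr}(S)$, let $\chi_X$ be the mean value of $\chi$ on $X$, which is real. Put
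\[ c=\frac{|S|}{|X|},\qquad j=|C_M(x)|,\qquad \kappa=\sum_{\chi\in\mathrm{Irr}(S)}\frac{\chi_X^3}{\chi(1)}. \]
Let $d$ be a lower bound for the degrees of the non-principal irreducible characters of $S$ of degree prime to $p$. Let $\tau$ be a lower bound for the sizes of those classes of outer involutions whose members invert an element of $X$.

\begin{lem}\label{l:count}
With this notation,
\begin{equation}\label{e:count}
1-\frac{(c-1)^{3/2}}{d}\ \leq\ \kappa\ \leq\ \frac{cj^2}{\tau}+\frac{(p-2)c^2}{|S|}.
\end{equation}
\end{lem}
\begin{proof}
The orthogonality relations give $\sum_\chi\chi_X^2=c$, so $|\chi_X|\leq\sqrt{c-1}$ for non-principal $\chi$. A character of degree divisible by $p$ has defect zero, and so vanishes on $X$. The lower bound follows.

Each $y\in X$ lies in a unique conjugate $L_y$ of $L$, and $L_y\cap X=\langle y\rangle\setminus\{1\}$. By the class multiplication formula there are $|X|^3\kappa/|S|=|X|^2\kappa/c$ triangles in $X^3$. Exactly $(p-2)|X|$ of them are not proper. For an outer involution $s$, put
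\[ I(s)=\{y\in X\mid s\in L_y,\ y^s=y^{-1}\}. \]
In a proper triangle $t_3$ is outer, because a transposition of $Fi_{22}$ inverts no element of $X$. Also $x_1,x_2\in I(t_3)$. So there are at most $\sum_s|I(s)|^2$ proper triangles.

Two outer elements of $L$ that invert $x$ differ by an element of $C_M(x)$. Hence $\sum_s|I(s)|\leq j|X|$. As $|I(s)|$ is constant on conjugacy classes, $|I(s)|\leq j|X|/\tau$ for all $s$. Thus
\[ |X|^2\kappa/c\leq j^2|X|^2/\tau+(p-2)|X|, \]
which is the upper bound.
\end{proof}

\section{The prime two}\label{s:two}

\begin{prop}\label{p:two}
The group $M$ contains no large involution.
\end{prop}
\begin{proof}
Suppose that $m\in M$ is a large involution, and put $C=C_S(m)$, so that $C\leq N$. By Theorem~\ref{t:CDP}, $m$ has a neighbour in $\Gamma(m^S)$. So there is a triangle $(m_1,m_2,m_3)$ of conjugates of $m$ with $m_1=m$. If $C$ is maximal in $S$, then Lemma~\ref{l:norm}(2) gives $N=C$ and $m^S\cap M=\{m\}$, so every such triangle is proper. For a proper triangle we use the notation $t_1,\dots,t_4$ of Lemma~\ref{l:tri}.

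\smallskip
{\bf Suppose that $S$ is one of $M_{12}$, $J_2$, $J_3$, $McL$, $He$, $HN$, $O'N$.} There is one class of outer involutions, so by Lemma~\ref{l:tri}(2) no triangle of involutions is proper. Hence $C$ is not maximal. This excludes $HN$, where both involution centralizers are maximal. It also follows that $\Delta(m)\leq M$, so by Theorem~\ref{t:CDP} the group $M$ contains $J_2$, $HS$ or $O_8^+(2)$. Then $25$ divides $|S|$, and $|S|\geq|J_2|^2$ by Lemma~\ref{l:norm}(3). None of the other six groups satisfies both conditions.

\smallskip
{\bf Suppose that $S=M_{22}$.} All involutions of $S$ are conjugate. We have $C=C_Y(m)$, of order $384$, where $Y=E{:}\Alt(6)$ is maximal in $S$, $E\cong2^4$ and $m\in E$. The group $\Alt(6)$ acts primitively on $E\setminus\{1\}$ and contains no transvections, and $N_G(E)=E{:}\Sym(6)$.

Assume that $M\cap E\neq\langle m\rangle$. Then $N$ contains the stabilizers in $Y$ of two involutions of $E$, so $N=Y$ and $E\leq M$. By Lemma~\ref{l:norm}(1), every involution of $M$ is $N$-conjugate to $m$ and so lies in $E$. Hence $M=E$. Now $L/E$ is a normal subgroup of order $2$ in $\Sym(6)$, which is absurd.

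So $M\cap E=\langle m\rangle$. Then $[M\cap C,E]\leq\langle m\rangle$, and the absence of transvections gives $M\cap C=\langle m\rangle$. Our triangle is therefore proper. The closed involution $t_2\in L$ centralizes $m$, so $[t_2,C]\leq M\cap C$ and $|C:C_C(t_2)|\leq2$. Thus $3$ divides $|C_S(t_2)|$, and the elements of 2B are closed.

Choose $s\in\cl{2B}$ such that $m$ lies in $W=O_2(C_S(s))\cong2^3$. Each element of $sW$ commutes with an element of order $3$, so $sW\subseteq\cl{2B}$. Applying Lemma~\ref{l:prod} to $m=(sw)(swm)$ for each $w\in W$, we get $sW\subseteq L$. So $W\leq M\cap C$, a contradiction.

\smallskip
{\bf Suppose that $S=Fi_{22}$.} Here $m\in\cl{2B}\cup\cl{2C}$, and we choose $m\in\cl{2B}$ if possible. In both cases $2^{16}$ divides $|C|$. The product of two non-commuting transpositions lies in 3A, and generates a subgroup whose normalizer $\Sym(3)\times U_4(3).2$ is maximal in $S$. The order of this normalizer is not divisible by $2^{16}$, so $M\cap\cl{3A}=\emptyset$ by Lemma~\ref{l:norm}(2). The centralizer of an element of 2B is maximal, so $M\cap\cl{2B}\subseteq\{m\}$.

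The element $m$ lies in an elementary abelian group $E$ of order $2^{10}$ generated by $22$ commuting transpositions. The group $N_G(E)$ induces $M_{22}{:}2$ on these, with kernel $E$. Let $a\in E$ be a transposition and let $l\in L$. As $E\leq N$, we have $aa^l\in M$. So either $a^l=a$, or $m\in\cl{2B}$ and $\{a,a^l\}$ is the unique pair of transpositions with product $m$; this pair lies in $E$. Hence $l$ normalizes $E$ and moves at most two of its $22$ transpositions. Therefore $L\leq E$, contrary to Lemma~\ref{l:t}.

\smallskip
The groups $HS$, $Suz$ and $Fi_{24}'$ remain. Each has two classes of involutions, and we begin with the class that is not $2$-central.

\smallskip
{\bf Suppose that $S=HS$ and $m\in\cl{2B}$.} Then $C$ is maximal, so our triangle is proper. The involutions $t_1$ and $t_4$ are not conjugate, so one of them lies in 2C. Both centralize $\langle m_1,m_2\rangle$, so this four-group lies in a subgroup $\Sym(8)$ of $S$. One of its involutions is an even permutation, and hence a square in $\Sym(8)$. But the elements of 2B are not squares in $S$.

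\smallskip
{\bf Suppose that $S=Suz$ and $m\in\cl{2B}$.} Then $C=(2^2\times J){:}2$ with $J\cong L_3(4)$. The only maximal subgroups of $S$ of order divisible by $|C|$ are $G_2(4)$ and $(\Alt(4)\times L_3(4)){:}2$, and the former has no element of order $14$. So $N\leq(\Alt(4)\times J){:}2$, and $J$ is the only subgroup $L_3(4)$ of $N$.

If $J\leq M$, then $C_S(u)\leq N$ for an involution $u\in J$. For $u\in\cl{2A}$ this centralizer is too large, and for $u\in\cl{2B}$ it contains a subgroup $L_3(4)$ other than $J$. So $M\cap J=1$, and $t$ centralizes $J$ by Lemma~\ref{l:norm}(4). But neither $J_2{:}2$ nor $M_{12}{:}2$ contains $L_3(4)$.

\smallskip
{\bf Suppose that $S=Fi_{24}'$ and $m\in\cl{2A}$.} Then $N=C=J.2$, where $J=2.Fi_{22}$ is quasisimple. By Lemma~\ref{l:norm}(3) we have $J\not\leq M$, so $M\cap J\leq Z(J)$. By Lemma~\ref{l:norm}(4) and the three subgroups lemma, each outer involution of $L$ centralizes $J$. By Table~\ref{tab:outer} it is therefore a transposition.

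Choose a subgroup $\Sym(4)$ generated by transpositions of $G$ in which $m=(1\,2)(3\,4)$. Take the triangle formed by the three double transpositions; it is proper. Since $m=t_2t_3$ determines its factors, $t_3$ is $(1\,2)$ or $(3\,4)$. But neither of these centralizes $m_2$.

\smallskip
{\bf Suppose that $S\in\{HS,Suz,Fi_{24}'\}$ and $m$ is $2$-central.} Then $C$ is maximal, of shape
\[ 4.2^4{:}\Sym(5),\qquad 2^{1+6}.U_4(2),\qquad 2^{1+12}.3U_4(3).2 \]
respectively. So $N=C$, and by the three previous cases $m$ is the only involution of $M$. Let $Q=O_2(C)$. Then $|Z(Q)|$ is $4$, $2$, $2$ respectively, and $C/Q$ acts faithfully and irreducibly on $Q/Z(Q)$. The group $M\cap Q$ is cyclic or generalized quaternion, so it cannot cover $Q/Z(Q)$. Hence $[M,Q]\leq M\cap Q\leq Z(Q)$, and so $M\leq Z(Q)$. By Lemma~\ref{l:norm}(4),
\begin{equation}\label{e:index}
|C:C_C(s)|\leq|Z(Q)|\quad\text{for every outer involution }s\in L.
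\end{equation}
For $Suz$ this gives $|C_S(t)|\geq1658880$, and for $Fi_{24}'$ it shows that $2^{20}$ divides $|C_S(t)|$. Both contradict Table~\ref{tab:outer}.

Let $S=HS$. Our triangle is proper, and \eqref{e:index}, applied to $L_2$ and $L_3$, shows that $C_S(t_1)\cap C_S(m_i)$ has order at least $1920$ for $i=2,3$. Involution centralizers in $\Sym(8)$ have order at most $1440$. So $t_1\in\cl{2D}$, and therefore $t_4\in\cl{2C}$. Now $C_S(t_1)$ has order $1920$, so it centralizes $m_2$ and $m_3$, and hence also $m_1$ and $t_4=t_1m_1$. Thus the involution $m_1$ has a centralizer of order at least $1920$ in $C_S(t_4)\cong\Sym(8)$, a contradiction.
\end{proof}

It follows that $|M|$ is odd if $S\neq Fi_{22}$. If $S=Fi_{22}$, then all involutions of $M$ are transpositions. A transposition is not a square in $S$, nor a product of two transpositions. So in every case $4\nmid|M|$.

\section{The odd primes}\label{s:odd}

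\subsection{Primes whose square divides $|S|$}

\begin{prop}\label{p:odd}
If $p$ is an odd prime dividing $|M|$, then $p^2$ does not divide $|S|$.
\end{prop}
\begin{proof}
Suppose that $x\in M$ has odd prime order $p$, where $p^2$ divides $|S|$. By Lemma~\ref{l:delta}, cases (1) and (4) of Theorem~\ref{t:CDP} do not occur. In case (5) we have $\Delta(x)\cong5_+^{1+4}$, because $4\nmid|M|$, and so $S=HN$ by Lagrange's theorem. Then $\Delta(x)$ has index $5$ in a Sylow $5$-subgroup, and so contains a $5$-central element $z$, of class 5B. Since $N_S(\langle z\rangle)$ is maximal, Lemmas~\ref{l:norm}(2) and~\ref{l:delta} give $\Delta(z)=\langle z\rangle$, contrary to Theorem~\ref{t:CDP}.

So every such element of $M$ lies in a class listed in Theorem~\ref{t:CDP}(2) or (3). In particular $S\neq Fi_{22}$, and $|M|$ is odd.

Consider the classes in (3) with $p\geq5$. In $J_2$, the group $\Delta(x)$ is a Sylow $5$-subgroup, so it meets 5A. In $HS$, $McL$, $He$ and $O'N$, a Sylow $p$-subgroup is extraspecial of order $p^3$. So $\Delta(x)$ contains a $p$-central element, of class 5A, 5A, 7C and 7A respectively. The classes obtained in this way for $J_2$, $He$ and $O'N$ are not listed. We may therefore assume that $x$ lies in one of the six classes considered below. In each case $N_S(\langle x\rangle)\leq N$, and $N/M$ is a section of $C_S(t)$ by Lemma~\ref{l:norm}(5).

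\smallskip
{\bf Suppose that $S\in\{J_2,Suz\}$ and $x\in\cl{3A}$.} Then $C_S(x)$ is $3.\Alt(6)$ or $3.U_4(3)$, so $N/M$ involves $\Alt(6)$ or $U_4(3)$, respectively. By Table~\ref{tab:outer}, the order of this group does not divide $|C_S(t)|$.

\smallskip
{\bf Suppose that $S=McL$ and $x\in\cl{3A}\cup\cl{5A}$.} If $x\in\cl{3A}$, then $C_S(x)=3^{1+4}{:}SL_2(5)$, so $N/M$ has an element of order $10$. But $M_{11}$ has none. As 3B is not listed, we conclude that $3\nmid|M|$. If $x\in\cl{5A}$, then $N_S(\langle x\rangle)=5^{1+2}{:}3{:}8$, so $N/M$ has an element of order $12$. Again $M_{11}$ has none.

\smallskip
{\bf Suppose that $S=HS$ and $x\in\cl{5A}$.} Then $\langle x\rangle=Z(R)$ for a Sylow $5$-subgroup $R$, and $N_S(R)\leq N$. Since $25\nmid|C_S(t)|$, we have $|R\cap M|\geq25$. The group $N_S(R)$ is irreducible on $R/Z(R)$, as one sees in the subgroup $U_3(5)$ of $S$. So $R\leq M$, and $M$ meets the class 5B, which is not listed.

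\smallskip
{\bf Suppose that $S=J_3$ and $x\in\cl{3B}$.} Then $x\in Z(R)$ for a Sylow $3$-subgroup $R$. The group $Z(R)$ has order $9$ and its non-trivial elements lie in 3B, so $Z(R)\leq\Delta(x)\leq M$. Hence $N$ is the maximal subgroup $N_S(R)=R{:}8$, and $M\leq R$. Now $C_N(t)$ is a $\{2,3\}$-subgroup of $L_2(17)$ with an element of order $8$, so it is a $2$-group. As $N=MC_N(t)$, we get $M=R$. So $M$ meets the class 3A, which is not listed.
\end{proof}

\subsection{The remaining primes}

We now know that $|M|$ is squarefree. It is prime to $3$, since $9$ divides $|S|$. Also $|M|>2$, by Proposition~\ref{p:two} and because $L$ is not small. Let $p\geq5$ be the largest prime divisor of $|M|$. Then $p^2\nmid|S|$, and $M$ has a normal subgroup $\langle x\rangle$ of order $p$. So if $y$, $z$ and $yz$ have order $p$ and $\langle y\rangle\neq\langle z\rangle$, then $(y,z,(yz)^{-1})$ is a proper triangle. By Lemma~\ref{l:tri}, some element of $G$ inverts both $y$ and $z$.

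\begin{lem}\label{l:57}
If $p=5$, then $S=J_3$. If $p=7$, then $S=J_2$.
\end{lem}
\begin{proof}
If $p=5$ and $S\neq J_3$, then $S$ is $M_{12}$, $M_{22}$ or $O'N$, and contains a Frobenius group $F=11{:}5$. Take distinct elements $y,z$ of order $5$ in the same coset of $F'$. Then $yz$ has order $5$ and $F=\langle y,z\rangle$. No automorphism of $F$ inverts $F/F'$, because $\mathrm{Aut}(F')$ is abelian. This is a contradiction.

If $p=7$ and $S\neq J_2$, then $S$ is $M_{22}$, $HS$, $McL$, $Suz$, $HN$ or $Fi_{22}$, and contains $\Alt(7)$. Take $y=(1\,2\,3\,4\,5\,6\,7)$ and $z=(1\,2\,3\,4\,6\,7\,5)$. Composing from left to right,
\[ yz=(1\,3\,6\,5\,7\,2\,4),\qquad y^2z^2yz=(1\,5\,3\,4\,7),\qquad y^2zyz^2=(1\,2)(3\,4). \]
An element inverting $y$ and $z$ conjugates $y^2z^2yz$ to $(zyz^2y^2)^{-1}$, which has the same order as $y^2zyz^2$. This is a contradiction.
\end{proof}

The pairs $(S,p)$ that survive are listed in Table~\ref{tab:count}, and we apply Test 3 to them. In each case $|C_S(x)|/p$ has no prime divisor greater than $3$. So $j=p$ unless $S=Fi_{22}$, where $j\leq|C_S(x)|\leq22$. The values of $c$ and $d$ are read from the character table of $S$.

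The value of $\tau$ is the least class size given by Table~\ref{tab:outer}, with two exceptions. In $M_{22}.2$ the normalizer of a Sylow $11$-subgroup is $11{:}10$, so an involution inverting $x$ commutes with an element of order $5$ and lies in 2C. In $Fi_{24}$ the transpositions do not invert $x$, and the class 2D has more than $10^{12}$ elements.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$S$ & $p$ & $c\leq$ & $j\leq$ & $d$ & $\tau$ & $\kappa>$ & $\kappa<$\\\hline
$M_{12}$ & $11$ & $11/2$ & $11$ & -- & $792$ & $0.98$ & $0.85$\\
$M_{22}$ & $11$ & $11/2$ & $11$ & $21$ & $1386$ & $0.54$ & $0.49$\\
$J_2$ & $7$ & $7$ & $7$ & $36$ & $1800$ & $0.59$ & $0.20$\\
$J_3$ & $5,17,19$ & $15$ & $19$ & $85$ & $20520$ & $0.38$ & $0.27$\\
$HS$ & $11$ & $11/2$ & $11$ & $175$ & $1100$ & $0.94$ & $0.61$\\
$McL$ & $11$ & $11/2$ & $11$ & $22$ & $113400$ & $0.56$ & $0.01$\\
$Suz$ & $11,13$ & $11$ & $13$ & $143$ & $370656$ & $0.77$ & $0.01$\\
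$He$ & $17$ & $17/2$ & $17$ & $51$ & $266560$ & $0.59$ & $0.01$\\
$HN$ & $11,19$ & $22$ & $19$ & $133$ & $75240000$ & $0.27$ & $0.01$\\
$O'N$ & $11,19,31$ & $31/2$ & $31$ & $10944$ & $2624832$ & $0.99$ & $0.01$\\
$Fi_{22}$ & $11,13$ & $11$ & $22$ & $78$ & $61776$ & $0.59$ & $0.09$\\
$Fi_{24}'$ & $11,13,17,23,29$ & $234$ & $29$ & $8671$ & $10^{12}$ & $0.58$ & $0.01$\\\hline
\end{tabular}
\medskip
\caption{The outcome of Test 3.}\label{tab:count}
\end{table}

The last two columns of Table~\ref{tab:count} are the two bounds in \eqref{e:count}, except that for $M_{12}$ we compute $\kappa$ exactly. The irreducible characters of $M_{12}$ of degree prime to $11$ have degrees $1,16,16,45,54,120,144$, with $\chi_X=1,-\frac12,-\frac12,1,-1,-1,1$ respectively. So
\[ \kappa=1-\frac1{64}+\frac1{45}-\frac1{54}-\frac1{120}+\frac1{144}>0.98. \]

\begin{proof}[Proof of Theorems~\ref{t:trans} and~\ref{t:all}]
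In every row of Table~\ref{tab:count} the lower bound for $\kappa$ exceeds the upper bound. So the subgroup $L$ of \S\ref{s:tests} does not exist, and in a binary action of $G$ every point stabilizer is small or contains $S$. Theorem~\ref{t:all} now follows from Proposition~\ref{p:small}. Its transitive case, together with Theorem~\ref{t:dVG}, is Theorem~\ref{t:trans}.
\end{proof}

\end{document}
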